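\documentstyle[12pt]{article}

\begin{document}

\title{Polynomial-Time Monte Carlo Approach to the single impurity Anderson Model with many Orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bulla, Keller and Pruschke evaluated a constrained functional integral for the $U=\infty$ Anderson model by summing exponentially many terms, because Monte Carlo sampling failed. We prove that in the occupation paths of the impurity the model can be sampled in polynomial time, by the standard continuous-time segment algorithm. For a metallic bath and $N$ flavours, the imaginary time Green's function, the susceptibility and the partition function are obtained to accuracy $\delta$ in $(N\beta/\delta)^{C}$ operations. The exponent does not depend on $N$, whereas the known rigorous impurity algorithms are exponential in $N$. The result holds for density-density interactions with any fixed bound on the impurity charge, and so includes the Anderson model at finite $U$. For a gapped bath we show that the same algorithm can be exponentially slow.

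keywords: functional integral, single impurity Anderson model, Green's function, rapid mixing
\end{abstract}

\section{Introduction}

A strong local Coulomb repulsion leaves only a few charge states of a magnetic ion accessible. In the Anderson model \cite{And61} with $N$ spin and orbital flavours and $U=\infty$, only $N+1$ of the $2^N$ impurity states remain. One would like this constraint to make the model cheaper to solve.

Bulla, Keller and Pruschke \cite{BKP} built the constraint into a functional integral for $N=2$, using Weller's Ising-like auxiliary fields. The weights of these fields vary too strongly for the Metropolis algorithm. They therefore summed all $2^n$ configurations on $n\le 20$ time slices, and were left with an uncontrolled discretization error.

The standard method today is the segment algorithm of Werner et al.\ \cite{Wer06,Gul11}, which samples the occupation of the impurity in continuous time. Its weights are positive, by the chain argument of Yoo et al.\ \cite{Yoo05,Gul11}. Positivity does not imply fast equilibration, however, and we know of no earlier polynomial bound on its relaxation time. Rapid mixing has been proved for other quantum Monte Carlo methods: for stoquastic chains at logarithmic inverse temperature \cite{CH}, for XY models \cite{RT}, and for Hubbard models with Kramers symmetry \cite{RTPZ}.

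Rigorous algorithms for impurity models began with Bravyi and Gosset \cite{BG}. Recently Jiang et al.\ \cite{Jia26} and Arunachalam et al.\ \cite{Aru26} showed that thermal averages and the free energy can be computed in time polynomial in $\beta$ and $1/\delta$, for an impurity of fixed size. Both methods are exponential in that size. The bound of \cite{Aru26} contains the factor $\exp[O(N\log(N\beta/\delta))]$, and \cite{Jia26} asks whether the dependence on the size can be improved.

In this paper we prove that the segment algorithm mixes in polynomial time for a metallic bath. If the impurity holds at most $q$ electrons, the degree of the polynomial depends on $q$ but not on $N$. For the $U=\infty$ model this replaces $(N\beta/\delta)^{O(N)}$ by $(N\beta/\delta)^{O(1)}$, and it covers the Green's function at all imaginary times. The levels, couplings and bands of the flavours may all differ. The physical reason is the $1/\tau^2$ interaction in imaginary time found by Anderson, Yuval and Hamann \cite{AYH}: cutting a path costs an action of order $\log\beta$, and only occupied flavours contribute. We turn this picture into inequalities that hold for every path at finite bandwidth.

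It should be said that \cite{Jia26,Aru26} allow arbitrary baths and interactions, while we need a flavour-diagonal hybridization and a density-density interaction. Our exponents are not optimized, and we report no simulations.

We proceed as follows. Section 2 gives the path representation and a lattice inequality for its weights. In section 3 we bound the change of the action when two paths are cut and rejoined. These bounds are used in section 4 to estimate the spectral gap of the algorithm. Section 5 states the resulting theorem, derives the cost of the observables and gives the example of slow mixing.

\section{Theory}

An impurity state is a set $\alpha\subset\{1,\dots,N\}$ of occupied flavours with $|\alpha|\le q$. Let $X_a$ be the annihilation operator $f_a$ projected on these states. The Hamiltonian is
\begin{equation}
H=\sum_\alpha E_\alpha|\alpha\rangle\langle\alpha|
+\sum_{ak}\varepsilon_{ak}c^\dagger_{ak}c_{ak}
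-\sum_a V_a\,(X_a^\dagger c_a+c_a^\dagger X_a),
\end{equation}
with $E_\emptyset=0$, $V_a>0$ and $c_a=\sum_k u_{ak}c_{ak}$, $\sum_k|u_{ak}|^2=1$. The model of \cite{BKP} has $N=2$, $q=1$, and finite $U$ corresponds to $N=q=2$. The baths enter only through the probability measures $\mu_a=\sum_k|u_{ak}|^2\delta_{\varepsilon_{ak}}$, or through
\begin{equation}
F_a(\tau)=\langle c_a^\dagger(\tau)c_a(0)\rangle_{\rm bath}
=\int\frac{e^{\tau\varepsilon}\,\mu_a({\rm d}\varepsilon)}{1+e^{\beta\varepsilon}},
\qquad 0<\tau<\beta ,
\end{equation}
continued antiperiodically. We choose the energy unit so that $\beta\ge8$ and assume, for some $B\ge2$,
$$
|E_\alpha|\le B,\qquad \sum_aV_a^2\le B^2,\qquad
\mu_a([-B,0])\ge\frac1B,\qquad \mu_a([0,B])\ge\frac1B .
\eqno({\rm A})
$$
The second condition is the usual normalization of the hybridization for many flavours. The letter $C$ denotes positive constants that depend only on $B$ and $q$ and may change from line to line.

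Time is a circle of length $\beta$, and $|\tau|$ is the distance from $0$ on it. Arcs are half-open, and an arc is {\it short} if its length is at most $2$. From (A),
\begin{equation}\label{Flow}
F_a(\tau)\ge e^{-B|\tau|}/2B,\qquad 0<\tau<\beta .
\end{equation}

Let $X$ be a finite union of arcs. Its maximal arcs $[s_j,e_j)$ are called segments, and the gaps between them antisegments. Let $w_a(X)$ be the bath average of the operators $c_a(s_j)$ and $c_a^\dagger(e_j)$, written in order of time. For the empty set and the full circle $w_a=1$. If the origin of time lies outside $X$, Wick's theorem gives
\begin{equation}
w_a(X)=\det\,[F_a(e_i-s_j)] .
\end{equation}

A {\it path} $x=(x^1,\dots,x^N)$ consists of $N$ such sets, at most $q$ of which contain any given time. We write $x(\tau)$ for the impurity state at time $\tau$, and $k(x)$ for the total number of starting points $s_j$. Let $\nu$ be the measure on paths that assigns $V_a\,{\rm d}\tau$ to each jump of flavour $a$ and mass one to each constant path. Expansion in the hybridization \cite{Wer06} gives
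\begin{equation}\label{Z}
Z=\frac{{\rm Tr}\,e^{-\beta H}}{Z_{\rm bath}}=\int\nu({\rm d}x)\,W(x),\qquad
W(x)=e^{-\int E_{x(\tau)}{\rm d}\tau}\prod_a w_a(x^a).
\end{equation}

To see that there are no signs, bring each bath into the form of a chain with negative hopping amplitudes and end site $c_a$ \cite{Yoo05}. Order the modes flavour by flavour, with $f_a$ in front of its chain. Then $e^{-\tau H_{\rm bath}}$ and the hopping operators have nonnegative matrix elements, and so do $c_a$ and $c_a^\dagger$ on their own chain. It follows that the bath average of {\it any} sequence of operators $c_a$, $c_a^\dagger$, written in order of time, is nonnegative. By H\"older's inequality for traces it is at most one.

We argue with finite baths throughout this section. General $\mu_a$ are weak limits of finite ones, and all statements pass to the limit, since $F_a$ converges pointwise and (\ref{Z}) is dominated. The distribution to be sampled is $\pi=W\nu/Z$.

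The weight $W$ is also defined for paths that were glued together from two pieces. Divide the circle into arcs $I$ and $J$, and prescribe arbitrary impurity states at the four ends. Let $\nu_I$ and $\nu_J$ be the measures of the pieces with these end states, with no factor $V_a$ for the jumps at the two cuts. Then
\begin{equation}\label{hold}
\int\!\!\int\nu_I({\rm d}x_I)\,\nu_J({\rm d}x_J)\,W(x_I\cup x_J)\le Z .
\end{equation}
Indeed, the left side equals ${\rm Tr}[O'e^{-|J|H}Oe^{-|I|H}]/Z_{\rm bath}$, where $|I|$ and $|J|$ are the lengths of the arcs. Each of $O$, $O'$ is a projector on an impurity state times the hopping operators for the jumps at that cut. Their norms are at most one, so H\"older's inequality applies.

The basic property of the weights is the lattice inequality
\begin{equation}\label{fkg}
w(X\cup Y)\,w(X\cap Y)\ \ge\ w(X)\,w(Y),
\end{equation}
valid for every bath. (We drop the index $a$ when only one flavour is involved.)

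To prove it, partition the circle at the end points of $X$ and $Y$, and attach a mode $f$ to the first chain site $c=c_1$. For any union $X'$ of arcs of the partition, $Z_{\rm bath}w(X')$ is a trace over $f$ and the chain. It contains the gate $1+f^\dagger c_1+c_1^\dagger f$ at each point of the partition, and the projector on $n_f=1_{X'}$ on each arc. Approximate the bath evolution by a Trotter product of gates $1+\lambda_i(c_i^\dagger c_{i+1}+c_{i+1}^\dagger c_i)$, with $0<\lambda_i\le1$, and exponentials of the occupation numbers.

Between any two gates we use the heights $h_i=n_f+n_1+\dots+n_i$ as variables, with $h_0=n_f\in\{0,1\}$ and $h_i-h_{i-1}\in\{0,1\}$. A gate changes only one height. It changes it by $-1,0,1$ with weights $\lambda,1,\lambda$, where $\lambda=1$ for the gates at $f$. The weight $p(h)$ of a height configuration is therefore a product of functions of single heights and log-concave functions of differences of two heights. Each factor satisfies $p(h\vee h')p(h\wedge h')\ge p(h)p(h')$, hence so does the product.

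On a product of finite totally ordered sets this inequality is inherited by all marginals \cite{KR}. Summing over all $h_i$ with $i\ge1$ and taking the Trotter limit gives (\ref{fkg}). In particular $w(X)\ge\prod_jF(e_j-s_j)>0$.

\section{Action for the Anderson Model with a Metallic Bath}

The part of the action $\log w$ that couples two disjoint sets is
\begin{equation}
g(X,Y)=\log\frac{w(X\cup Y)}{w(X)\,w(Y)} .
\end{equation}
By (\ref{fkg}), $g$ is nonnegative and increasing in each argument. For $Y\subset Y'$, the difference $g(X,Y')-g(X,Y)$ is increasing in $X$.

Let $I$ and $J$ be complementary arcs, $J$ of length $\ell$, and let $X\subset I$, $Y\subset J$. Since $F$ is log-convex and satisfies (\ref{Flow}),
\begin{eqnarray}
g(X,Y)&\le& g(I,J)=-\log[F(\ell)F(\beta-\ell)]\nonumber\\
&\le&\min\{-2\log F(\beta/2),\ 2B\ell+2\log 2B\}.\label{gmax}
\end{eqnarray}
Now $w(X\cup J)/w(X)=F(\ell)e^{g(X,J)}$. So if $x'$ arises from $x$ by filling an empty short arc, or emptying a filled one, in one flavour, then
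\begin{equation}\label{loc}
1/C\le W(x')/W(x)\le C .
\end{equation}

Next take two paths $x$, $y$. Their {\it splice} $z$ equals $y$ on $I$ and $x$ on $J$, and $\bar z$ is the opposite splice. We need a constant $K$ with
\begin{equation}\label{splice}
W(x)\,W(y)\le K\,W(z)\,W(\bar z).
\end{equation}
The energies $E_\alpha$ cancel in this inequality. A flavour occupying $X_I\cup X_J$ in $x$ and $Y_I\cup Y_J$ in $y$ contributes
\begin{equation}\label{four}
g(X_I,X_J)+g(Y_I,Y_J)-g(X_I,Y_J)-g(Y_I,X_J)
\end{equation}
to the logarithm of the ratio of the weights. By the monotonicity properties of $g$,
$$
g(X_I,X_J)-g(X_I,Y_J)\le g(X_I,J)-g(X_I,Y_J)\le g(I,J)-g(I,Y_J).
$$
Since $g(I,Y_J)\ge g(Y_I,Y_J)$, the expression (\ref{four}) is at most $g(I,J)$. Thus (\ref{splice}) holds for all paths with
\begin{equation}\label{K0}
K=K_0=\prod_aF_a(\beta/2)^{-2}.
\end{equation}

For a metal $K_0$ is of order $\beta^{2N}$. The rest of this section removes the $N$ from the exponent. Put $\sigma(\tau)=(\beta/\pi)\sin(\pi\tau/\beta)$ and $d(\tau)=|\sigma(\tau)|$. Then $2|\tau|/\pi\le d(\tau)\le|\tau|$, and $d$ obeys the triangle inequality. We call the baths {\it metallic} if there are numbers $\rho_a>0$ with
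$$
F_a(\tau)=\frac{\rho_a}{\sigma(\tau)}\,[1+\zeta_a(\tau)],\qquad
|\zeta_a(\tau)|\le\frac{B}{d(\tau)} .
\eqno({\rm M})
$$
This holds at every temperature if $\mu_a$ has a density with $|\rho_a(\varepsilon)-\rho_a|\le B\rho_a|\varepsilon|$ for all $\varepsilon$. The reason is that the kernel $e^{\tau\varepsilon}/(1+e^{\beta\varepsilon})$ has integral $1/\sigma(\tau)$, while its product with $|\varepsilon|$ has integral at most $\tau^{-2}+(\beta-\tau)^{-2}\le\sigma(\tau)^{-2}$. The flat band of \cite{BKP}, the semicircle and the Lorentzian are examples.

Put $R=160B$, so that $B/d(\tau)\le\eta:=1/100$ for $|\tau|\ge R$. If $\beta\ge2R$, comparing (M) with (\ref{Flow}) at $\tau=R$ gives $\rho_a\ge1/C$. Using (\ref{Flow}) for $|\tau|\le R$ and (M) otherwise, we find for all $\beta$
\begin{equation}\label{Fmin}
F_a(\tau)\ge1/(C\beta),\qquad 0<\tau<\beta .
\end{equation}

The main estimate says that a flavour which is rarely occupied contributes little. Let $J=[0,\ell)$ with $\ell\ge R$, let $X\subset[\ell+2R,\beta-2R)$, and let $X^+$ be the set of times at distance less than $R$ from $X$. We claim that
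\begin{equation}\label{main}
g(X,J)\le4\int_{X^+}\left(\frac1{d(\tau)}+\frac1{d(\tau-\ell)}\right){\rm d}\tau .
\end{equation}
The proof uses the idea of Boole's lemma \cite{Boo}: the residues of a rational function with positive residues are controlled by the size of its level sets.

Let $X\ne\emptyset$ have the segments $[s_j,e_j)$, in increasing order. Border the matrix $F(e_i-s_j)$ by a row for an end point $\tau\in(0,\beta)$ and a column for the starting point $0$. Dividing the bordered determinant by $w(X)$ and using Cramer's rule, we obtain
\begin{equation}
\psi(\tau)=F(\tau)-\sum_ja_jF(\tau-s_j).
\end{equation}
Here $a_jw(X)$ is the determinant $w(X)$ with $s_j$ replaced by $0$. In this determinant the pair $c^\dagger(e_j)$, $c(0)$ encloses only complete pairs, so that ordering the operators in time produces no sign. The same is true of the pair $c^\dagger(\tau)$, $c(0)$ in the bordered determinant if $\tau$ is outside $X$. By section 2,
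\begin{equation}\label{signs}
a_j\ge0,\qquad\psi(\tau)\ge0\ \ \mbox{outside }X,\qquad e^{g(X,J)}=\psi(\ell)/F(\ell).
\end{equation}

We introduce the increasing coordinate $\xi(\tau)=-(\pi/\beta)\cot(\pi\tau/\beta)$, for which $\xi'=\sigma^{-2}$ and $\xi(\tau)-\xi(u)=\sigma(\tau-u)/[\sigma(\tau)\sigma(u)]$. With $\xi_j=\xi(s_j)$ and $\gamma_j=a_j/\sigma(s_j)\ge0$ we define
\begin{equation}
T_j(\tau)=\frac{a_j\,\sigma(\tau)}{\sigma(s_j-\tau)}=\frac{\gamma_j}{\xi_j-\xi(\tau)},\qquad
\Phi=1+\sum_jT_j .
\end{equation}
Condition (M) then reads
\begin{equation}\label{psi}
\sigma(\tau)\psi(\tau)/\rho=\Phi(\tau)+\zeta(\tau)+\sum_jT_j(\tau)\,\zeta(\tau-s_j).
\end{equation}

Fix $u\in(0,\ell)$ and put $\lambda=\Phi(u)\ge1$. As a function of $\xi$, $\Phi+\lambda$ increases between its poles. It has one zero $b_j$ to the right of each pole $\xi_j$ (with $\gamma_j>0$) and before the next. Hence $\Phi+\lambda=(1+\lambda)\prod_j(b_j-\xi)/(\xi_j-\xi)$. The intervals $(\xi_j,b_j)$ form the set $\Lambda=\{\tau:\Phi(\tau)<-\lambda\}$. Taking the logarithmic derivative at $u$, with $\lambda$ held fixed, gives the identity
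\begin{equation}\label{boole}
\frac{\Phi'(u)}{2\Phi(u)}=\int_\Lambda\frac{\xi'(u)\,\xi'(\tau)\,{\rm d}\tau}{[\xi(\tau)-\xi(u)]^2}
=\int_\Lambda\frac{{\rm d}\tau}{\sigma(\tau-u)^2}.
\end{equation}

We show that most of $\Lambda$ lies in $X^+$. At $\tau=\beta-R$ all $T_j$ are nonpositive, and (\ref{signs}) and (\ref{psi}) give $\sum_j|T_j|\le(1+\eta)/(1-\eta)$. So $\Phi>-1$ there, and $\Phi$ increases afterwards. Therefore $\Lambda\subset(s_1,\beta-R)$. For $\tau\in\Lambda\setminus X^+$ both $d(\tau)$ and all $d(\tau-s_j)$ are thus at least $100B$, and (\ref{signs}) and (\ref{psi}) imply
\begin{equation}\label{err}
\sum_j\frac{B\,|T_j(\tau)|}{d(\tau-s_j)}>\Phi(u)-\eta .
\end{equation}

Call $j$ {\it near} $\tau$ if $|\xi(\tau)-\xi_j|<[\xi_j-\xi(u)]/2$. For all other $j$ we have $|T_j(\tau)|\le2T_j(u)$, so together they contribute at most $2\eta[\Phi(u)-1]$ to (\ref{err}). The near terms therefore add up to at least $(1-2\eta)\Phi(u)$. For a near term $\xi(\tau)-\xi(u)\ge[\xi_j-\xi(u)]/2$, which yields
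\begin{eqnarray*}
\frac{|T_j(\tau)|}{\sigma(\tau-u)^2}&\le&\frac{4T_j'(u)\,\xi'(\tau)}{|\xi(\tau)-\xi_j|}
=\frac{4T_j'(u)\,d(s_j)}{d(\tau)\,d(\tau-s_j)}\\
&\le&4T_j'(u)\left(\frac1{d(\tau)}+\frac1{d(\tau-s_j)}\right).
\end{eqnarray*}
Multiply this by $B/d(\tau-s_j)$ and integrate over those $\tau\in\Lambda\setminus X^+$ to which $j$ is near. Since $\int_{d\ge r}d^{-2}{\rm d}\tau\le2/r$, the Cauchy--Schwarz inequality bounds the result by $16\eta\,T_j'(u)$. Summing over $j$ and using Markov's inequality,
$$
\int_{\Lambda\setminus X^+}\frac{{\rm d}\tau}{\sigma(\tau-u)^2}
\le\frac{16\eta}{1-2\eta}\,\frac{\Phi'(u)}{\Phi(u)}\le\frac16\,\frac{\Phi'(u)}{\Phi(u)} .
$$
Together with (\ref{boole}) this gives $\Phi'(u)/\Phi(u)\le3\int_{X^+}\sigma(\tau-u)^{-2}{\rm d}\tau$.

We integrate over $u$, using $\Phi(0)=1$ and
$$
\int_0^\ell\frac{{\rm d}u}{\sigma(\tau-u)^2}=\frac{d(\ell)}{d(\tau)\,d(\tau-\ell)}\le\frac1{d(\tau)}+\frac1{d(\tau-\ell)} .
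$$
Finally, with $\kappa=(1+\eta)/(1-\eta)<4/3$, equation (\ref{psi}) gives $\psi(\ell)/F(\ell)\le1+\kappa[\Phi(\ell)-1]\le\Phi(\ell)^\kappa$. This proves (\ref{main}).

It remains to sum over the flavours. Divide the circle into $L=\lceil\beta\rceil$ equal {\it cells}, and let $k_j(x)$ be the number of starting points in cell $j$. With the cyclic distance $|i-j|$ we define
\begin{equation}
\theta_{ij}=\frac1{1+|i-j|},\qquad Q_i(x)=\sum_j\theta_{ij}k_j(x),\qquad Q(x)=\max_iQ_i(x).
\end{equation}
Let $n(\tau)$ be the number of flavours that are occupied somewhere within distance $8R$ of $\tau$. It is at most $q$ plus the number of starting points in this window. This is where the constraint enters. For every $t$ it follows that
\begin{equation}\label{n}
n(t)+\int\frac{n(\tau)\,{\rm d}\tau}{1+|\tau-t|}\le C\,[Q(x)+\log\beta].
\end{equation}

We claim that for any complementary arcs $I$ and $J$
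\begin{equation}\label{sum}
\sum_ag_a(x^a\cap I,\,x^a\cap J)\le C\,[Q(x)+\log\beta].
\end{equation}
If one of the arcs has length at most $8R$, only flavours that meet it contribute. Each contributes at most $C$ by (\ref{gmax}), and (\ref{n}) bounds their number.

Otherwise let $J=[0,\ell)$ and $X=x^a\cap I$. Let $X'$ be $X$ without its parts $X_1$, $X_2$ in the arcs $[\ell,\ell+2R)$ and $[\beta-2R,\beta)$. By (\ref{gmax}) and (\ref{fkg}),
$$
w(X\cup J)\le C\,w(X'\cup J)\,w(X_1)\,w(X_2),\qquad w(X)\ge w(X')\,w(X_1)\,w(X_2).
$$
Hence $g(X,x^a\cap J)\le g(X,J)\le g(X',J)+C$, where the last term is needed only if $X\ne X'$. We apply (\ref{main}) to $X'$ and sum over $a$ with the help of (\ref{n}). This gives (\ref{sum}).

Dropping the two negative terms in (\ref{four}), we conclude that for metallic baths (\ref{splice}) holds with
\begin{equation}\label{K1}
K=\exp\{C\,[Q(x)+Q(y)+\log\beta]\}.
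\end{equation}

\section{Investigation of the Monte Carlo Algorithm}

One step $P$ of the segment algorithm \cite{Wer06} is as follows. With probability $1/2$ nothing is done. Otherwise we choose uniformly a flavour $a$ and one of four moves: insertion or removal of a segment or of an antisegment. For an insertion, the left end is uniform on the circle and the length is uniform in $(0,\ell_{\max})$. Here $\ell_{\max}$ is the distance to the next jump of flavour $a$, or $\beta$ if there is none. For a removal, one of the segments or antisegments of flavour $a$ is chosen uniformly. Impossible moves, and moves that violate $|\alpha|\le q$, are rejected. The others are accepted by the Metropolis--Hastings rule for $\pi$.

The relaxation time $t_{\rm rel}$, the inverse of the spectral gap, is the best constant in ${\rm Var}_\pi f\le t_{\rm rel}\,\langle f,(1-P)f\rangle_\pi$. Spending a fixed fraction of the steps on further reversible moves, such as shifts, changes the bounds below only by a constant factor.

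Let $A$ be a short segment or antisegment of $x$ whose removal gives an allowed path $x^A$. By (\ref{loc}) this removal occurs with probability
$$
\frac1{8N}\min\left\{\frac1{k(x^a)},\ \frac{W(x^A)}{\beta\,\ell_{\max}V_a^2\,W(x)}\right\}\ge\frac1{CN\,[\beta^2+k(x)]},
$$
where $a$ is the flavour of $A$ and $k(x^a)$ its number of segments. Summing over all such $A$, we get
\begin{equation}\label{E}
{\cal E}(f):=\int\pi({\rm d}x)\sum_A\frac{[f(x)-f(x^A)]^2}{\beta^2+k(x)}\ \le\ CN\,\langle f,(1-P)f\rangle_\pi .
\end{equation}
We bound the variance by $\cal E$ in two steps.

The first step disposes of paths with large $Q$, by the Lyapunov function method \cite{BBCG}. Let $\cal L$ be the reversible generator with Dirichlet form $\cal E$. It removes each $A$ at rate $1/(\beta^2+k)$. Every removal deletes one starting point, and every insertion creates one. By (\ref{loc}) and (A), starting points are created in a given cell at rate at most $C/(\beta^2+k)$. At least $k_j-q$ segments lie entirely in cell $j$, and each of them can be removed. For $U_i=e^{Q_i}$ this gives
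\begin{eqnarray*}
(\beta^2+k)\,\frac{{\cal L}U_i}{U_i}&\le&\sum_j\left[C(e^{\theta_{ij}}-1)-(k_j-q)^+(1-e^{-\theta_{ij}})\right]\\
&\le& C\log\beta-Q_i/2 .
\end{eqnarray*}
Let $U=\sum_iU_i$. The entropy of the weights $U_i/U$ is at most $\log L$, so $\sum_i(U_i/U)Q_i\ge Q-\log L$. Thus there is a constant $C_1\ge1$, depending only on $B$ and $q$, with
\begin{equation}\label{drift}
-\frac{{\cal L}U}{U}\ge\frac{Q/2-C_1\log\beta}{\beta^2+k}.
\end{equation}

Applying the inequality $(v-v')^2\ge v^2(1-r)+v'^2(1-1/r)$ to each term of $\cal E$, with $r=U(x^A)/U(x)$, shows that ${\cal E}(f)\ge\int(-{\cal L}U/U)f^2{\rm d}\pi$. All these integrals converge, because the total rates and the ratios $r^{\pm1}$ are bounded.

Put $Q_*=4C_1\log\beta$ and let ${\cal G}=\{Q\le Q_*\}$ be the set of {\it good} paths. Since $k\le LQ$, the right side of (\ref{drift}) is at least $Q_*/(C\beta^2)$ outside $\cal G$. On $\cal G$ it is at least $-Q_*/(4\beta^2)$. Hence
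$$
\int f^2{\rm d}\pi\le C\int_{\cal G}f^2{\rm d}\pi+C\beta^2{\cal E}(f).
$$
The choice $f=1$ shows that $\pi({\cal G})\ge1/C$. Subtracting from a general $f$ its mean on $\cal G$, we obtain
\begin{equation}\label{var}
{\rm Var}_\pi f\le C\int_{\cal G}\int_{\cal G}[f(x)-f(y)]^2\,\pi({\rm d}x)\pi({\rm d}y)+C\beta^2{\cal E}(f).
\end{equation}

The second step connects two good paths $x$ and $y$ by a random sequence of moves, following the canonical path method of Jerrum and Sinclair \cite{JS}. From now on $K\ge1$ is a constant for which (\ref{splice}) holds for all good paths.

In any cell, $x$ and $y$ together have at most $4Q_*+2q$ jumps. Divide each cell into $m=\lceil4Q_*\rceil+2q+1$ equal slots. In cell $i$ select the first slot in which neither path jumps, and call its midpoint $t_i$, with $t_L=t_0+\beta$. For every flavour $a$ draw independent uniform points $p_{ia}$ and $p'_{ia}$ in the left and right half of this slot. To {\it open} a path at $i$ means to delete $[p_{ia},p'_{ia})$ from flavour $a$, for one $a$ after the other. An opened path is empty at $t_i$.

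For $0\le j\le L$ let $z_j$ be the splice equal to $y$ on $[t_0,t_j)$ and to $x$ on $[t_j,t_L)$, opened at $0$ and at $j$. We go from $x$ to $z_0$, and from $z_L$ to $y$, by at most $q$ antisegment moves in cell $0$. Stage $i$ leads from $z_i$ to $z_{i+1}$:
\begin{enumerate}
\item Open at $i+1$ by antisegment insertions (omitted for $i=L-1$).
\item Remove the segments between $t_i$ and $t_{i+1}$, one at a time.
\item Insert, one at a time, the segments that $y$ has there when it is opened at $i$ and $i+1$.
\item Undo the opening at $i$, in reverse order (omitted for $i=0$).
\end{enumerate}
We count the initial and final moves to the first and last stage. Each stage has at most $CQ_*$ moves, and all of them concern arcs inside the cells $i$ and $i+1$. Every path visited is allowed and has $k\le C\beta^2$.

Call a visited path {\it basic} if it is a splice at some $j$, opened at no more than three cells. One of the openings may be incomplete, but those at $0$ and $j$ are complete if $0<j<L$. A stage contains at most $C$ types of basic paths, labelled by $j$, the cells, and the number of flavours treated in the incomplete opening. Every other path of stage $i$ arises from a basic one by deleting segments inside the cells $i$ and $i+1$.

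Let $\langle\cdot\rangle_{\cal G}$ denote the integral over $x,y\in{\cal G}$ with respect to $\pi\otimes\pi$, averaged over the points $p$, $p'$. Put $V_{\min}=\min_aV_a$. For a basic path $z$ of given type and any $\varphi\ge0$ we claim that
\begin{equation}\label{law}
\langle\varphi(z)\rangle_{\cal G}\le K'\int\varphi\,{\rm d}\pi,\qquad K'=CK\,m^3\,(m/V_{\min})^{6q}.
\end{equation}

To see this, sum over the at most $m^3$ positions of the slots involved, and consider one of them. Let $z^\circ$ be the splice before opening and $\bar z$ the opposite splice. (For $j=0$ or $L$ these are simply the two original paths.) Opening deletes at most $6q$ short arcs. So (\ref{splice}) and (\ref{loc}) give
$$
W(x)W(y)\le CK\,W(z)\,W(\bar z).
$$
The measure $\nu({\rm d}x)\nu({\rm d}y)$ factorizes over the four pieces of $x$ and $y$, and the end states of the pieces of $\bar z$ are fixed by those of $z^\circ$. We drop all restrictions on $\bar z$. By (\ref{hold}), integrating over it gives at most $Z$.

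There remains $CK/Z$ times the integral of $W(z)\varphi(z)$ over the pieces of $z^\circ$ and over $p$, $p'$. Now $z^\circ$ is constant on each half-slot, where it equals the value of $z$ at the outer end. So $z$ determines $z^\circ$. It also determines those points $p$, $p'$ that had an effect, since these are exactly its jumps in the slots. There are at most $6q$ of them. Each has probability density at most $4m$, while it carries the factor $V_a\ge V_{\min}$ in $\nu({\rm d}z)$. The remaining integral is therefore at most $C(m/V_{\min})^{6q}\int W\varphi\,{\rm d}\nu$, which proves (\ref{law}).

For the other paths let $D$ run over all sets of segments of $z$ inside two adjacent cells. The possible segments there have total measure at most $2\sum_aV_a^2\le2B^2$. By (\ref{loc}),
\begin{equation}\label{del}
\int\pi({\rm d}z)\sum_D\varphi(z\setminus D)\le\sum_{r\ge0}\frac{C^r}{r!}\int\varphi\,{\rm d}\pi=e^C\int\varphi\,{\rm d}\pi .
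\end{equation}
By (\ref{law}) and (\ref{del}), the sum of $\varphi$ over all paths visited in one stage has average at most $CK'\int\varphi\,{\rm d}\pi$.

Let $\varphi_i(z)$ be the part of the integrand of $\cal E$ that comes from arcs inside the cells $i$ and $i+1$. Then $\sum_i\int\varphi_i\,{\rm d}\pi\le2{\cal E}(f)$. Every move joins a visited path $z$ to some $z^A$, and there are at most $CLQ_*$ moves in all. The Cauchy--Schwarz inequality gives
$$
[f(x)-f(y)]^2\le CLQ_*\,\beta^2\sum_i\ \sum_{z\ {\rm in\ stage}\ i}\varphi_i(z).
$$
Averaging this and inserting it into (\ref{var}), we arrive at
\begin{equation}\label{poin}
{\rm Var}_\pi f\le C\,K\,V_{\min}^{-6q}\,\beta^3(\log\beta)^{6q+4}\,{\cal E}(f).
\end{equation}

\section{Results}

For $K$ in (\ref{poin}) we may take (\ref{K0}). For metallic baths we may also take (\ref{K1}), which is at most $\beta^C$ for good paths. With (\ref{E}) we have proved the following.

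\medskip\noindent{\bf Theorem.} {\it Under condition} (A) {\it the segment algorithm satisfies}
\begin{equation}\label{T1}
t_{\rm rel}\le C\,N\,V_{\min}^{-6q}\,\beta^3(\log\beta)^{6q+4}\prod_aF_a(\beta/2)^{-2}.
\end{equation}
{\it If the baths also satisfy} (M){\it, then}
\begin{equation}\label{T2}
t_{\rm rel}\le C\,N\,V_{\min}^{-6q}\,\beta^{C}.
\end{equation}
{\it The constants depend only on $B$ and $q$.}\medskip

For the model of \cite{BKP}, with any fixed level position and hybridization, (\ref{T1}) and (\ref{Fmin}) give $t_{\rm rel}=O(\beta^7\log^{10}\beta)$. This includes the Kondo and the mixed-valence regime. At finite $U$ the power of $\beta$ is the same. For the $N$-fold degenerate $U=\infty$ model with $V_a^2=v^2/N$, (\ref{T2}) gives $t_{\rm rel}=O(N^4\beta^C)$. For fixed $N$, the bound (\ref{T1}) is polynomial whenever $F_a(\beta/2)$ decays like a power, as it does for a pseudogap.

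We now show that under (A) and (M) the quantities computed in \cite{BKP}, and also $\log Z$, can be estimated to additive accuracy $\delta\le1/2$ in
\begin{equation}\label{cost}
(N\beta/\delta)^C
\end{equation}
operations, with probability at least $3/4$. Arithmetic operations on real numbers, uniform random numbers, and evaluations of $\exp$, $F_a$ and $E_\alpha$ count as single operations.

No lower bound on $V_{\min}$ is needed for this. Raising all couplings to at least $\delta/(CN\beta)$ changes $\beta H$ by an operator of norm at most $\delta/C$. By Duhamel's formula and H\"older's inequality, $\log Z$ and the correlation functions of operators of norm one then change by $O(\delta/C)$. For the susceptibility we use $\delta/\beta$ in place of $\delta$.

We start the algorithm from the empty path, which has probability $1/Z$. Since $w_a\le1$, we have $Z\le e^{B\beta}\prod_a2\cosh\beta V_a\le e^{CN\beta}$. After $t$ steps the total variation distance from $\pi$ is at most $\sqrt Z\,e^{-t/t_{\rm rel}}$. So $t_{\rm rel}\,[CN\beta+\log(1/\delta')]$ steps give a sample with error $\delta'$.

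The hybridization term has norm at most $\sum_aV_a\le B\sqrt N$. Doubling all couplings therefore shows that $\langle4^k\rangle_\pi\le e^{\beta B\sqrt N}$. The distribution at every step is bounded by $Z\pi$. Hence, with probability $1-\delta'$, a run of $t$ steps has $k\le C[N\beta+\log(t/\delta')]$ throughout. One step requires determinants of size at most $k+1$, so its cost is polynomial.

The f-occupancies are averages of $|x^a|/\beta$, where $|x^a|$ is the occupied time. The static susceptibilities are covariances of these times divided by $\beta$. Both are averages of polynomially bounded functions.

For the Green's function $G_a(\tau)=-\langle X_a(\tau)X_a^\dagger(0)\rangle$ we use the estimator of \cite{Wer06}. Let $M$ be the inverse of the matrix $F_a(e_i-s_j)$, and put $\tau_{ij}=(e_i-s_j)\bmod\beta$. The expansion of $-ZG_a$ is that of $Z$ with one starting point and one end point that carry no bath operator and no factor $V_a$. All its terms are nonnegative, and the bath average without $c(s_j)$ and $c^\dagger(e_i)$ equals $|M_{ji}|\,w_a$. For any function $\phi$ on $(0,\beta)$ this gives
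\begin{equation}\label{G}
-\int_0^\beta\phi(\tau)\,G_a(\tau)\,{\rm d}\tau=\frac1{\beta V_a^2}\Big\langle\sum_{ij}|M_{ji}|\,\phi(\tau_{ij})\Big\rangle_\pi .
\end{equation}

This estimator is bounded. Choose $s_j$ as the earliest time, and expand $w_a$ by contracting $c(s_j)$ with each $c^\dagger(e_i)$. An even number of operators lies in between, so all terms are nonnegative and
$$
\sum_i|M_{ji}|\,F_a(\tau_{ij})=1 .
$$
By (\ref{Fmin}) it follows that $\sum_{ij}|M_{ji}|\le C\beta k$. Moreover $|G_a'|\le\|[H,X_a]\|\le C\sqrt N$. Taking for $\phi$ the normalized indicator of a window of width $\delta/(C\sqrt N)$, we obtain $G_a(\tau)$ at any $\tau$ from polynomially many independent runs.

For the partition function, scale all couplings by $\lambda\in[0,1]$. At $\lambda=0$, $Z$ is a sum of at most $(N+1)^q$ terms. The derivative ${\rm d}\log Z/{\rm d}\lambda=2\langle k\rangle_\pi/\lambda$ is increasing, by convexity of $\log Z$, and lies between $0$ and $\beta B\sqrt N$. A Riemann sum with $C\beta\sqrt N/\delta$ equally spaced points $\lambda>0$ is therefore accurate enough. This establishes (\ref{cost}).

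Some condition on the bath is necessary for the Theorem. Take $N=2$, $q=1$ and $V_a=1$, let both f-levels have energy $1$, and let each bath consist of one level at energy $1$. Then $F(\ell)=e^\ell/(1+e^\beta)$, and every path with $k=1$ has $W=1/(1+e^\beta)$. These paths have total weight at most $2\beta^2e^{-\beta}$.

A single flavour has the many-body energies $0,0,2,2$, so its partition function is $Z_1=2(1+e^{-2\beta})/(1+e^{-\beta})\in[1.9,2]$. By positivity $Z_1\le Z\le Z_1^2$. The indicator function of the empty path thus has variance at least $3/16$. The empty path can only be left towards $k=1$, and so
\begin{equation}
t_{\rm rel}\ge\frac{e^\beta}{6\beta^2}.
\end{equation}
In this example the weights are positive and the algorithm is nevertheless exponentially slow.

\section{Conclusion}

We have shown that the Anderson model with a metallic bath can be sampled in polynomial time at every temperature, with the occupancy constraint fulfilled exactly and with no discretization of time. The algorithm is the one already in common use.

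Two properties of the hybridization determinant are responsible. The lattice inequality bounds the cost of cutting a path by $F_a(\beta/2)^{-2}$ for each flavour. The level set estimate shows that a flavour contributes only near the times at which it is occupied. For bounded impurity charge the total cost is then a power of $\beta$ that does not depend on the number of orbitals.

We have not determined the true exponent, which may be much smaller than our bounds. Exchange interactions and off-diagonal hybridization are not covered. The continuation of $G(\tau)$ to real frequencies remains as ill posed as it was found to be in \cite{BKP}.

\end{document}
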